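# On the Toda shock problem at the critical speed and the Painlevé IV characterization of the onset of binary oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative descriptions of the Toda shock problem treat the shock speeds $0<c<1$ and $c>1$ separately. This work has three goals. First, we prove long-time asymptotics that are uniform through the transition, in the window where $c-1=O(t^{-1/2})$ and $n=O(t^{1/2})$. The solution is a binary oscillation whose envelope solves the defocusing nonlinear Schrödinger equation. This envelope is the same for all finitely supported odd perturbations of the step, and no parameter is fitted. Second, we show that at $c=1$ the envelope is a Painlevé IV transcendent with explicit initial data. Each moving particle then has velocity of order $1/t$, with amplitude and phase given in closed form. Third, we prove that the envelope connects linear radiation, a black soliton and the Whitham envelope of the dispersive shock.

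## 1. Introduction

Dispersive shock waves (DSWs) are usually studied by Whitham modulation theory, and the Toda lattice is the basic discrete model in which this theory can be made explicit. Holian, Flaschka and McLaughlin [1] observed that a Toda chain driven into a wall has a critical speed, $c=1$. Below it, the particles behind the shock come to rest. Above it, they settle into a binary oscillation. Venakides, Deift and Oba [2] proved the latter statement, and their analysis was continued by Kamvissis [3]. Bloch and Kodama [4] derived the corresponding modulation equations.

More recently, Biondini, Chong and Kevrekidis [5] obtained explicit characteristic speeds and used them to describe the DSWs for $c>1$ and for $0<c<1$, with a phase fitted to simulations. When the two background spectra are disjoint, which here means $c>1$, Egorova, Michor, Pryimak and Teschl [6–8] proved the asymptotics in the modulation and central regions, including the phase. For overlapping spectra, the leading terms were given without proof in [9].

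The descriptions in [5–9] all degenerate at $c=1$. There the spectra touch, the central region collapses, and the trailing edges of the two DSWs meet at the origin. The Whitham amplitude vanishes at this point, so modulation theory does not say how the particles come to rest or how the binary oscillation is born. To our knowledge, neither the profile nor the sharp decay law at the critical speed has been determined. The purpose of this work is to determine both, uniformly through the transition.

We use the steepest descent method of Deift and Zhou [10], with Szegő functions as in [11] and the Airy parametrix of [12]. The link between self-similar solutions of the nonlinear Schrödinger (NLS) equation and Painlevé IV is classical [13], and solutions with a parity symmetry were studied in the focusing case in [14]. Painlevé transition regions for continuous equations with step-like data appear, for example, in [15, 16]. The local problem introduced below, in which two band edges collide, appears to be new.

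Section 2 sets up the problem and states the results. Section 3 constructs the transition profile, and Section 4 proves that it describes the lattice. Section 5 computes its distinguished limits and compares them with Whitham theory. Section 6 lists open problems.

## 2. The Toda shock problem and its critical regime

### 2.1 The Toda lattice and its Lax pair

We consider
$$
\ddot y_n=e^{y_{n-1}-y_n}-e^{y_n-y_{n+1}},\qquad y_n(0)=\eta_n,\qquad \dot y_n(0)=-2c\,\mathrm{sign}(n)+\eta_n', \tag{2.1}
$$
where $\eta,\eta'$ are real, odd, finitely supported sequences independent of $c$. The *pure step* $\eta=\eta'=0$ is the problem studied in [5]. The solution is global and satisfies $y_{-n}=-y_n$, so the particle $n=0$ acts as a wall.

With $a_n=-\dot y_n$ and $\alpha_n=e^{(y_{n-1}-y_n)/2}$, the Lax pair is
$$
(L\psi)_n:=\alpha_{n+1}\psi_{n+1}+a_n\psi_n+\alpha_n\psi_{n-1}=\lambda\psi_n,\qquad \dot\psi_n=\tfrac12(\alpha_{n+1}\psi_{n+1}-\alpha_n\psi_{n-1}). \tag{2.2}
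$$
Put $\beta=1+c$ and $\delta=2(c-1)$. The background spectra are $[\delta,2\beta]$ and $[-2\beta,-\delta]$. Let
$$
S=\sqrt{(\lambda-\delta)(\lambda-2\beta)},\qquad R=\sqrt{\lambda^2-4\beta^2},\qquad w=\frac{\lambda-R}{2\beta},
$$
with $S,R\sim\lambda$ at infinity. We write $\sigma_1,\sigma_3$ for the Pauli matrices and $\mathbb C_\pm$ for the half-planes. Values on the real axis are taken from above.

### 2.2 Weyl solutions

Let $\psi^+$ be the solution of (2.2) that equals $[(\lambda-2c-S)/2]^n$ at $t=0$ for large $n$. Let $\psi^-_n(\lambda)=(-1)^n\psi^+_{-n}(-\lambda)$, which also solves (2.2).

For large $\lambda$, square summability at $+\infty$ persists in time [17, Ch. 12]. Hence $\psi^+_{n+1}/\psi^+_n=\alpha_{n+1}/\lambda+O(\lambda^{-2})$. Integrating $\partial_t\log\psi_n^+=\alpha_{n+1}\psi^+_{n+1}/\psi^+_n-(\lambda-a_n)/2$ gives
$$
\psi_n^\pm=\lambda^{\mp n}e^{\mp(t\lambda+y_n(t))/2}\,(1+O(1/\lambda)). \tag{2.3}
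$$

Define
$$
V_\pm=\big(\psi_0^\pm,\ \alpha_1\psi_1^\pm-\tfrac\lambda2\psi_0^\pm\big)^T\big|_{t=0},\qquad W=\det[V_+,V_-].
$$
We use the following facts.

- Since (2.2) is linear with coefficients polynomial in $\lambda$, we have $\psi_n^\pm(t)=\ell V_\pm$ for an entire row vector $\ell=\ell(\lambda;n,t)$.
- We have $V_-(\lambda)=V_+(-\lambda)$ and $V_+=V^0+SV^1$, with $V^0,V^1$ real polynomials in $(\lambda,c)$. Put $\tilde V_+=V^0-SV^1$ and $\tilde V_-(\lambda)=\tilde V_+(-\lambda)$. Evaluating the Wronskian at large $n$ gives $\det[V_+,\tilde V_+]=S$.
- The function $W$ is odd. Its zeros off $[-2\beta,2\beta]$ are the finitely many simple eigenvalues $\pm\lambda_j$ of $L$, and we put $w_j=w(\lambda_j)\in(0,1)$. The diagonal entry of $(\lambda-L)^{-1}$ is
$$
\psi_n^+\psi_n^-/W=\lambda^{-1}+a_n\lambda^{-2}+O(\lambda^{-3}). \tag{2.4}
$$
- On $(|\delta|,2\beta]$, the vector $V_-$ is real and nonzero, and $\tilde V_+=\overline{V_+}$. Expanding $V_-$ in this basis gives $|S||V_-|\le2|W||V_+|$. Thus $W\neq0$ on $(|\delta|,2\beta)$, and $W$ has at most a simple zero in $w$ at $w=1$.

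Near $\lambda=0$, put $K_\pm=\sqrt{\delta\mp\lambda}$. Then $S=-\sqrt{2\beta-\lambda}\,K_+$, so
$$
V_\pm=P(\pm\lambda)\binom1{K_\pm},\qquad P=\big[V^0,\,-\sqrt{2\beta-\lambda}\,V^1\big],\qquad \det P=\tfrac12\sqrt{2\beta-\lambda}. \tag{2.5}
$$
Both $\lambda$ and $c$ are polynomials in $K_\pm^2$. Hence $W$ is analytic in $(K_+,K_-)$ near $(0,0)$, and it vanishes when $K_+=K_-$. Therefore
$$
W=(K_--K_+)\,\Xi(K_+,K_-),\qquad \Xi\text{ analytic},\qquad \Xi(0,0)=1. \tag{2.6}
$$
This factorization is the source of the universality below.

### 2.3 Main results

Define
$$
x=\frac n{\sqrt t},\qquad \kappa=\frac{(c-1)\sqrt t}{2},\qquad \nu=\frac{\log2}{2\pi},\qquad \Omega=\pi n+2(1+c)t+\nu\log(4t)+\varphi,
$$
where the constant $\varphi$ is computed from the data at $c=1$:
$$
\varphi=\sum_j(\pi-4\arctan w_j)-\frac1\pi\int_0^{\pi/2}\log\frac{2|W(4\sin\phi)|^2}{|S(4\sin\phi)|^2}\,\frac{d\phi}{\sin\phi}. \tag{2.7}
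$$

For the pure step, $W=\frac12(S(\lambda)-S(-\lambda))$. There are no $\lambda_j$, and the argument of the logarithm is $1/(1-\sin\phi)$. Differentiation in $p$ shows that
$$
\int_0^{\pi/2}\frac{\log(1+p\sin\phi)}{\sin\phi}\,d\phi=\frac{\pi^2}8-\frac{(\arccos p)^2}2,
$$
so in this case $\varphi=-3\pi/8$.

The profile $U(x,\kappa)$ is constructed in Section 3. It does not depend on $\eta,\eta'$.

**Theorem 1.** *For every $M>0$, as $t\to\infty$, uniformly for $|x|\le M$ and $|\kappa|\le M$,*
$$
y_n(t)=-2n\log(1+c)+\frac1{\sqrt t}\Big[\int_0^x|U(s,\kappa)|^2ds+\mathrm{Re}\big(U(x,\kappa)e^{i\Omega}\big)\Big]+O(|n|t^{-5/4}),
$$
$$
\dot y_n(t)=-\frac4{\sqrt t}\,\mathrm{Im}\big(U(x,\kappa)e^{i\Omega}\big)+O(|n|t^{-5/4}).
$$

**Theorem 2.** *The function $U$ is real-analytic on $\mathbb R^2$ and odd in $x$. For each $\kappa$, the function $q(x,\tau)=\tau^{-1/2+i\nu}U(x/\sqrt\tau,\kappa\sqrt\tau)$ solves $iq_\tau+\frac12q_{xx}=|q|^2q$ for $\tau>0$.*

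*Moreover, $U(x,0)=e^{ix^2/2}u(x)$, where*
$$
u''+ixu'=2(|u|^2+\nu)u,\qquad u(0)=0,\qquad u'(0)=\gamma:=\Big(\nu+\frac i4\Big)2^{i\nu}e^{i\pi/8}\,\frac{\Gamma(\frac18-\frac{i\nu}2)}{\Gamma(\frac18+\frac{i\nu}2)}. \tag{2.8}
$$
*The function $\Sigma=\int_0^x|u|^2$ satisfies*
$$
(\Sigma'')^2+(x\Sigma'-\Sigma)^2=4\Sigma'\big[(\Sigma'+\nu)^2+\tfrac1{16}\big]. \tag{2.9}
$$

After a complex rescaling of $x$ and $\Sigma$, equation (2.9) is the $\sigma$-form of Painlevé IV [18]. Inserting $U(x,0)=\gamma x+O(x^3)$ in Theorem 1 gives the decay law at the critical speed.

**Corollary.** *For the pure step with $c=1$ and fixed $n$,*
$$
\dot y_n(t)=(-1)^{n+1}\sqrt{1+16\nu^2}\;\frac nt\,\sin\big(4t+\nu\log(8t)+\chi\big)+O(t^{-5/4}),
$$
$$
\chi=-\frac\pi4+\arctan\frac1{4\nu}-2\arg\Gamma\Big(\frac18+\frac{i\nu}2\Big).
$$
*For the general data (2.1), the same holds with $\chi$ replaced by $\chi+\varphi+3\pi/8$.*

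**Theorem 3.** *Uniformly when the other variable is bounded, and for some $c_0>0$:*

1. *as $\kappa\to-\infty$, $\ |U|=|x|/(4\sqrt{2\pi}\,|\kappa|)+O(\kappa^{-2})$;*
2. *as $\kappa\to+\infty$, $\ |U|=\kappa|\tanh\kappa x|+O(e^{-c_0\kappa^2})$;*
3. *as $x\to+\infty$, $\ |U|=(x+2\kappa)/3+O(1/x)$.*

## 3. The transition profile

### 3.1 Lens matrices

One algebraic construction is used throughout. Suppose we are given vectors $V_\pm,\tilde V_\pm$, scalar functions $\Phi_\pm$, and two regions, called the right and left lenses. Put $\Delta=\det[V_-,V_+]/(\Phi_+\Phi_-)$. The associated *lens matrix* equals
$$
\Big[\frac{V_-}{\Phi_-},\frac{V_+}{\Phi_+}\Big],\qquad
\Big[\frac{\Delta\Phi_+\tilde V_+}{\det[\tilde V_+,V_+]},\frac{V_+}{\Phi_+}\Big],\qquad
\Big[\frac{V_-}{\Phi_-},\frac{\Delta\Phi_-\tilde V_-}{\det[V_-,\tilde V_-]}\Big]
$$
outside the lenses, in the right lens and in the left lens, respectively. All three matrices have determinant $\Delta$. Cramer's rule and direct inspection give two properties.

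**(L1)** The first matrix equals the second times $\begin{pmatrix}1&0\\j_+&1\end{pmatrix}$, and it equals the third times $\begin{pmatrix}1&j_-\\0&1\end{pmatrix}$, where
$$
j_+=\frac{\Phi_+}{\Phi_-}\frac{\det[\tilde V_+,V_-]}{\det[\tilde V_+,V_+]},\qquad j_-=\frac{\Phi_-}{\Phi_+}\frac{\det[V_+,\tilde V_-]}{\det[V_-,\tilde V_-]}.
$$

**(L2)** In the right lens, the two columns are complex conjugates wherever $\tilde V_+=\overline{V_+}$ and $\Delta|\Phi_+|^2=\det[\tilde V_+,V_+]$. In the left lens, the same holds wherever $\tilde V_-=\overline{V_-}$ and $\Delta|\Phi_-|^2=\det[V_-,\tilde V_-]$.

### 3.2 The model Riemann–Hilbert problem

With principal branches, put
$$
k_\pm=\sqrt{\kappa\mp\zeta},\qquad v_\pm=\binom1{k_\pm},\qquad \tilde v_\pm=\binom1{-k_\pm},\qquad \omega=k_--k_+=\frac{2\zeta}{k_++k_-},
$$
and $\theta=x\zeta+\zeta^2$. Fix $r>\max(1,2|\kappa|)$. For $\zeta\in\mathbb C_+$ define
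$$
d=(-i\zeta)^{-i\nu}\exp\Big(\frac i{2\pi}\int_r^\infty\frac{s\log(1-\kappa/s)}{s^2-\zeta^2}\,ds\Big),\qquad f_\pm=(\omega/i)^{1/2}d^{\mp1}. \tag{3.1}
$$
For real $s>r$ we have $|\omega|^2=2s$ and $|d|^2=e^{-\pi\nu}(1-\kappa/s)^{-1/2}$. Our choice of $\nu$ gives $e^{-\pi\nu}=2^{-1/2}$, and so $|f_+|^2=2|k_+|$ there. Since $\overline{f_\pm(-\bar\zeta)}=f_\mp(\zeta)$, we also have $|f_-|^2=2|k_-|$ on $(-\infty,-r)$.

Define $G$ as follows.

- For $\zeta\in\mathbb C_+$ with $|\zeta|>2r$, it is the lens matrix of $v_\pm,\tilde v_\pm$ and $\Phi_\pm=f_\pm e^{\pm i\theta}$. The lenses are $\arg\zeta<\pi/4$ and $\arg\zeta>3\pi/4$.
- For $\zeta\in\mathbb C_-$ with $|\zeta|>2r$, set $G(\zeta)=\overline{G(\bar\zeta)}\sigma_1$.
- For $|\zeta|<2r$, set $G=G_0:=2^{-1/2}\begin{pmatrix}1&1\\i&-i\end{pmatrix}$.

Then $\det G=-i$, and by (L2) there is no jump on the real axis. The contour consists of a circle and four rays. In $\mathbb C_+$, the jumps on the rays are given by (L1) with
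$$
j_\pm=d^{\mp2}\,\frac{k_++k_-}{2k_\pm}\,e^{\pm2i\theta}, \tag{3.2}
$$
which decay like Gaussians.

**Model problem.** *Find an entire matrix $E(\zeta)$ such that $m:=EG=I+m_1/\zeta+O(\zeta^{-2})$ as $\zeta\to\infty$.*

Equivalently, $m$ solves the normalized Riemann–Hilbert (RH) problem with jump $J=G_-^{-1}G_+$. Changing $r$ multiplies $d$ by $1+O(\zeta^{-2})$, which affects neither $E$ nor $m_1$.

**Proposition 1.** *The model problem has a unique solution for all real $x,\kappa$. It depends analytically on $(x,\kappa)$, and $m^{\pm1}$ are uniformly bounded for $(x,\kappa)$ in a complex neighborhood of any real compact set. For real parameters,*
$$
m_1=\begin{pmatrix}A&B\\\bar B&-A\end{pmatrix},
$$
*with $A$ imaginary and $A,B$ odd in $x$.*

*Proof.* The jump has determinant 1, is analytic on each arc, and tends rapidly to $I$ along the rays. Its cyclic product is $I$ at each intersection, because $J=G_-^{-1}G_+$. For such jumps, the singular integral operator of the RH problem is Fredholm of index zero on $L^2$ [19]. It therefore suffices to show that an entire row vector $\rho=(\rho_1,\rho_2)$ with $\rho G=O(1/\zeta)$ is zero.

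The function $\overline{\rho(\bar\zeta)}$ has the same property, so we may assume that $\rho$ is real on $\mathbb R$. For large $\zeta$, the coefficients (3.2) are bounded in their respective lenses. By (L1), it follows that $\rho v_\pm/\Phi_\pm=O(1/\zeta)$ throughout $\mathbb C_+$. Hence
$$
\mathcal H=(\rho v_+)(\rho v_-)/\omega
$$
is analytic in $\mathbb C_+$ and is $O(\zeta^{-2})$. On $\mathbb R\setminus\{0\}$,
$$
-\mathrm{Im}\,\mathcal H=\frac{-\mathrm{Im}\,k_+\,|\rho v_-|^2+\mathrm{Im}\,k_-\,|\rho v_+|^2}{|\omega|^2}\ \ge0 .
$$
At the origin $\mathcal H$ is integrable if $\kappa\le0$. If $\kappa>0$, it has at most a simple pole there, with residue $\sqrt\kappa\,(\rho v_+)^2(0)\ge0$. Cauchy's theorem gives
$$
\int_{\mathbb R}(-\mathrm{Im}\,\mathcal H)\,d\zeta+\pi\,\mathrm{Res}_0\mathcal H=0 .
$$
Thus $\rho_1+\rho_2k_-=0$ on $(|\kappa|,\infty)$, and hence identically. Since $k_-$ has a branch point, $\rho=0$.

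The operator depends analytically on the parameters, so its inverse does too. This gives analyticity and the bounds. The symmetries follow from uniqueness and the identities $G(\zeta)=\overline{G(\bar\zeta)}\sigma_1$ and $G(-\zeta;-x)=G(\zeta;x)$. ∎

We define $U(x,\kappa)=2iB$.

### 3.3 The NLS equation

Replace $\theta$ by $x\zeta+\tau\zeta^2$ with $\tau>0$. The rescaling $\zeta\to\zeta/\sqrt\tau$ multiplies $d$ by $\tau^{i\nu/2}$ and shows that $2iB$ becomes the function $q$ of Theorem 2. Let $Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}$, and expand
$$
m\sigma_3m^{-1}=\sigma_3+iQ/\zeta+Q_2/\zeta^2+\cdots .
$$
The entire function $E_xE^{-1}$ equals $m_xm^{-1}-i\zeta m\sigma_3m^{-1}$ for large $\zeta$, and similarly for $E_\tau E^{-1}$. By Liouville's theorem,
$$
E_xE^{-1}=-i\zeta\sigma_3+Q,\qquad E_\tau E^{-1}=-i\zeta^2\sigma_3+\zeta Q-iQ_2,\qquad \partial_xm_1=iQ_2 .
$$
The matrix $m\sigma_3m^{-1}$ has square $I$, and its $x$-derivative is its commutator with $-i\zeta\sigma_3+Q$. These two facts give $Q_2=\frac12\sigma_3(Q^2-Q_x)$. The compatibility condition is then $iq_\tau+\frac12q_{xx}=|q|^2q$. Since $A$ is odd, we also obtain, at $\tau=1$,
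$$
A=\frac i2\int_0^x|U(s,\kappa)|^2ds. \tag{3.3}
$$

### 3.4 Explicit expressions at the critical speed

Let $\kappa=0$ and $\tau=1$. Substituting $q=\tau^{-1/2+i\nu}e^{ix^2/2\tau}u(x/\sqrt\tau)$ in the NLS equation gives the differential equation in (2.8).

In each sector, $G=\zeta^{-\sigma_3/4}C_j\,e^{i\theta\sigma_3}\zeta^{i\nu\sigma_3}$ with $C_j$ constant. Put $\Psi=E[v_-,v_+](\omega/i)^{-1/2}$. This is $E\zeta^{-\sigma_3/4}$ times a constant matrix, and it equals $m\,e^{-i\theta\sigma_3}(-i\zeta)^{-i\nu\sigma_3}$ for large $\zeta$ between the upper rays. Its logarithmic derivative is single-valued, with a simple pole at $0$. Liouville's theorem gives
$$
\Psi_\zeta\Psi^{-1}=-i(2\zeta+x)\sigma_3+2Q+\mathcal A/\zeta,
$$
$$
\mathcal A=-i(2Q_2+ixQ+\nu\sigma_3)=-\tfrac14E(0)\sigma_3E(0)^{-1}.
$$
The identity $\mathcal A^2=I/16$ reads
$$
|u'|^2=(|u|^2+\nu)^2+\tfrac1{16}.
$$
The equation for $u$ also gives $\mathrm{Im}(\bar uu')=-\frac12(x\Sigma'-\Sigma)$. Since $\mathrm{Re}(\bar uu')=\frac12\Sigma''$, we obtain (2.9).

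It remains to compute $\gamma=u'(0)$. At $x=0$ we have $Q=0$ and $\mathcal A=\begin{pmatrix}-i\nu&i\gamma\\-i\bar\gamma&i\nu\end{pmatrix}$. With $s=\zeta^2$,
$$
(s\partial_s)^2\Psi=\big(-s^2-\nu s-is\sigma_3+\tfrac1{64}\big)\Psi ,
$$
which is Whittaker's equation for each entry. The entry $\Psi_{11}$ is recessive on $\arg\zeta=3\pi/4$, and $\Psi_{22}$ is recessive on $\arg\zeta=\pi/4$. Matching their leading terms with $\mathsf W_{p,1/8}(z)\sim e^{-z/2}z^p$ gives
$$
\Psi_{11}=e^{\pi\nu/4}2^{i\nu/2}z_1^{-1/2}\,\mathsf W_{\frac{1-i\nu}2,\frac18}(z_1),\qquad z_1=2e^{-3\pi i/2}\zeta^2,
$$
$$
\Psi_{22}=e^{\pi\nu/4}2^{-i\nu/2}z_2^{-1/2}\,\mathsf W_{\frac{1+i\nu}2,\frac18}(z_2),\qquad z_2=2e^{-\pi i/2}\zeta^2 .
$$

Because $v_+(0)=v_-(0)$, both columns of $\Psi$ behave like $\zeta^{-1/4}(e_1,e_2)^T$ as $\zeta\to0$, with the same vector. The expansion $z^{-1/2}\mathsf W_{p,1/8}(z)\sim z^{-1/8}\Gamma(\frac14)/\Gamma(\frac58-p)$ [20, §13.14] yields
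$$
\frac{e_1}{e_2}=2^{i\nu}e^{i\pi/8}\frac{\Gamma(\frac18-\frac{i\nu}2)}{\Gamma(\frac18+\frac{i\nu}2)} .
$$
This vector is an eigenvector of $\mathcal A$ with eigenvalue $-\frac14$, so $\gamma=(\nu+\frac i4)e_1/e_2$. Theorem 2 is proved.

## 4. Use of the profile to characterize the critical shock

We now prove Theorem 1. Fix $r>\max(1,2M)$, and put $\epsilon=4/\sqrt t$ and $\lambda=\epsilon\zeta$. Then $\delta=\epsilon\kappa$ and $K_\pm=\epsilon^{1/2}k_\pm$. Let $r_0>0$ be small and fixed. All estimates are uniform for $|x|,|\kappa|\le M$.

**Step 1: Scalar functions.** For $r\epsilon\le s<2\beta$, define $h$ and $h_1$ by
$$
h(s)=\log|W(s)/S(s)|=-\pi\nu-\tfrac12\log(1-\delta/s)+h_1(s).
$$
On $(0,r\epsilon)$, interpolate $h_1$ linearly to $h_1(0)=0$ and put $h=-\pi\nu+h_1$. Extend both as odd functions. The transform
$$
\mathcal C[h](\lambda)=\frac{R(\lambda)}{2\pi}\int_{-2\beta}^{2\beta}\frac{h(s)\,ds}{(\lambda-s)\sqrt{4\beta^2-s^2}}
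$$
has real part $h/2$ on the cut. Define
$$
F_+(\lambda)=\prod_j\frac{w_j+w}{1+w_jw}\;\exp\mathcal C\big[\log|W/R|-h\big],\qquad F_-(\lambda)=F_+(-\lambda).
$$
The function $W/R$ is algebraic and is analytic in $|w|<1$. The Poisson–Jensen formula and the definition of $h$ give
$$
F_+F_-=W/R,\qquad F_\pm(\infty)=1,\qquad |F_+|^2=|S/R|\ \text{ on }(r\epsilon,2\beta). \tag{4.1}
$$
The only zeros of $F_+$ off the cut are the points $-\lambda_j$. Since $S/R$ is analytic and positive near $2\beta$, reflection in $|w|=1$ shows that $F_+^{\pm1}$ are bounded there.

**Lemma 1.** *For $\lambda\in\overline{\mathbb C_+}$ with $2r\epsilon\le|\lambda|\le r_0$,*
$$
F_-/F_+=(4t)^{i\nu}e^{i\varphi}d(\zeta)^2\,\big(1+O(|\lambda|^{1/2})\big).
$$

*Proof.* The ratio is a finite product of Blaschke factors and their reciprocals, multiplied by $e^{2\mathcal C[h]}$. At $\lambda=i0$ we have $w=-i$, and the $j$th pair of factors equals $-e^{-4i\arctan w_j}$. Each eigenvalue present at $c=1$ moves by $O(\delta)$.

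Put $b=\sqrt{4\beta^2-\lambda^2}$. Since $h$ is odd,
$$
\mathcal C[h]=\frac{ib}\pi\int_0^{2\beta}\frac{s\,h(s)\,ds}{(\lambda^2-s^2)\sqrt{4\beta^2-s^2}} .
$$
We treat the three terms of $h$ in turn.

The constant $-\pi\nu$ contributes exactly $i\nu\log[(2\beta+b)/(-i\lambda)]$, which equals $i\nu\log[2\sqrt t/(-i\zeta)]+O(\lambda)$.

The logarithmic term is $O(\delta/s)$. Replacing $b/\sqrt{4\beta^2-s^2}$ by 1 and the upper limit by $\infty$ therefore costs $O(\delta)$. What remains is the exponent in (3.1).

For the last term, (2.6) gives, for small $s\ge r\epsilon$,
$$
h_1=\log|\Xi(K_+,K_-)|+\tfrac12\log\frac4{2\beta-s}.
$$
Hence $h_1=O(s^{1/2})$ and $h_1'=O(s^{-1/2})$, and $h_1$ differs from its value at $c=1$ by $O(\delta s^{-1/2})$. The odd extension is thus uniformly Hölder-$\frac12$ near $0$. By Privalov's theorem,
$$
\mathcal C[h_1](\lambda)=-\frac i\pi\int_0^{\pi/2}\frac{h_1(2\beta\sin\phi)}{\sin\phi}\,d\phi+O(|\lambda|^{1/2}).
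$$
The range of small $\phi$ changes this integral from its value at $c=1$ by $O(\epsilon^{1/2})$. If $W(4)\ne0$ at $c=1$, the remaining range changes it by $O(\delta)$.

If instead $W(4)=0$, then near $w=1$ the function $W$ is $w-w_*(c)$ times a nonvanishing analytic function, with $w_*=1+O(\delta)$ real. The change in the integral is then $O(|\delta\log|\delta||)$. A possible extra eigenvalue contributes a factor $1+O(\delta)$.

At $c=1$ we have $2h_1=\log(2|W/S|^2)$, so the constants add up to (2.7). ∎

**Step 2: Opening the lenses.** Let $e^\Theta=w^ne^{-tR/2}$. For $|\lambda|>2r\epsilon$, let $\mathcal G$ be the lens matrix of $V_\pm,\tilde V_\pm$ and $\Phi_\pm=F_\pm e^{\pm\Theta}$. The right lens is the sector $|\arg\lambda|<\pi/4$, cut off at a fixed radius larger than $\|L\|$. The left lens is its mirror image.

Here $\Delta=-R$. The matrix $\mathcal G$ has no poles, because $F_+$ does not vanish in the right lens and $F_-$ does not vanish in the left one. By (4.1) and (L2), its columns are interchanged across the cut. The same is true of
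$$
N=\begin{pmatrix}1&1\\R&-R\end{pmatrix}.
$$
Hence $\mathcal GN^{-1}$ has no jump on the cut. It is $O(|\lambda\mp2\beta|^{-1/2})$ at the endpoints, so these singularities are removable.

Off the cut, $\mathrm{Re}\,R$ has the sign of $\mathrm{Re}\,\lambda$, and $n=O(\sqrt t)$. The jumps on the lens boundaries are therefore $I+O(e^{-c_0t})$ for $|\lambda|\ge r_0$.

In $\mathbb C_+$, write $\lambda=2\beta\sin\phi$, so that $w=-ie^{i\phi}$ and $R=2i\beta\cos\phi$. Then
$$
e^\Theta=(-i)^ne^{-i\beta t}e^{i\vartheta},\qquad \vartheta=n\phi+\beta t(1-\cos\phi),
$$
and for $2r\epsilon\le|\lambda|\le r_0$,
$$
\vartheta=\theta+O\big((\epsilon+|\lambda|^2)|\zeta|^2\big). \tag{4.2}
$$
By (2.6) and (4.1), $F_+F_-=\frac14\epsilon^{1/2}f_+f_-(1+O(|\lambda|^{1/2}))$. Together with Lemma 1, this gives
$$
\Phi_\pm=\tfrac12\varsigma\,\epsilon^{1/4}e^{\mp i\Omega/2}f_\pm e^{\pm i\vartheta}\big(1+O(|\lambda|^{1/2})\big), \tag{4.3}
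$$
with a common constant sign $\varsigma$.

Let $T=e^{i\Omega\sigma_3/2}$ in $\mathbb C_+$ and $T=\sigma_1e^{i\Omega\sigma_3/2}$ in $\mathbb C_-$. Then $H=NT$ is analytic in $|\lambda|\le r_0$, and $H^{\pm1}$ are uniformly bounded there. Put
$$
\hat{\mathcal G}=\mathcal GT\ \text{ for }2r\epsilon<|\lambda|<r_0,\qquad \hat{\mathcal G}=CG_0\ \text{ for }|\lambda|<2r\epsilon,
$$
where $C=2\varsigma P(0)\epsilon^{-\sigma_3/4}$. The matrix $\hat{\mathcal G}$ has the same contour and conjugation symmetry as $G$. We compare its jump $\hat J$ with $J$.

On $|\zeta|=2r$, (2.5) gives $V_\pm=P(0)\,\mathrm{diag}(1,\epsilon^{1/2})\,(v_\pm+O(\epsilon^{1/2}))$, and likewise for $\tilde V_\pm$. With (4.2) and (4.3), the exterior boundary value is $\hat{\mathcal G}=C(G+O(\epsilon^{1/2}))$.

On the rays, (2.6) with one sign reversed shows that the ratios of determinants in (L1) equal $\frac{k_++k_-}{2k_\pm}(1+O(|\lambda|^{1/2}))$. Comparing with (3.2) and using (4.2) and (4.3), we find on the whole local contour
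$$
\hat J-J=O\big(\epsilon^{1/2}e^{-|\zeta|^2/2}\big). \tag{4.4}
$$

**Step 3: The small-norm problem.** Define the row vector
$$
Y=\ell\,\mathcal GN^{-1}\ \text{ for }|\lambda|>r_0,\qquad Y=\ell\,\hat{\mathcal G}\,m(\zeta)^{-1}H^{-1}\ \text{ for }|\lambda|<r_0 .
$$
Its jump $J_Y$ has three parts.

- On the outer lens boundaries, $J_Y-I$ is exponentially small.
- On the local contour, $J_Y=Hm_-\hat JJ^{-1}m_-^{-1}H^{-1}$. By (4.4) and Proposition 1, $J_Y-I$ has norms $O(\epsilon^{1/2})$, $O(\epsilon)$ and $O(\epsilon^{3/2})$ in $L^\infty$, $L^2$ and $L^1$, respectively.
- On $|\lambda|=r_0$, oriented clockwise, $J_Y=HmH^{-1}=I+\epsilon Hm_1H^{-1}/\lambda+O(\epsilon^2)$.

The contour consists of a fixed number of segments and circular arcs, so its Cauchy operators are uniformly bounded on $L^2$. For large $t$, the Neumann series gives a unique matrix solution $Z=I+Z^{(1)}/\lambda+Z^{(2)}/\lambda^2+\cdots$, with
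$$
Z^{(k)}=-\frac1{2\pi i}\int(J_Y-I)\lambda^{k-1}d\lambda+O(\|J_Y-I\|_2^2).
$$
Evaluating the residue at $0$ gives
$$
Z^{(1)}=\epsilon H(0)m_1H(0)^{-1}+O(\epsilon^{3/2}),\qquad Z^{(2)}=O(\epsilon^{3/2}).
$$
Since $R(i0)=2i\beta$, the definition $U=2iB$ and (3.3) yield, up to $O(\epsilon^{3/2})$,
$$
Z^{(1)}_{11}=\frac\epsilon2\,\mathrm{Im}(Ue^{i\Omega}),\qquad Z^{(1)}_{12}=\frac\epsilon{4\beta}\Big[\int_0^x|U|^2+\mathrm{Re}(Ue^{i\Omega})\Big]. \tag{4.5}
$$

**Step 4: Reconstruction.** For large $\lambda$, let $(p_1,p_2)=\ell\mathcal G=(\psi_n^-/\Phi_-,\ \psi_n^+/\Phi_+)$. By (2.3), (2.4) and (4.1),
$$
p_{1,2}(\infty)=(\beta^ne^{y_n/2})^{\pm1},\qquad p_1p_2=1+a_n/\lambda+O(\lambda^{-2}).
$$
In particular, $Y$ tends to $(Y_\infty,0)$ with $Y_\infty>0$. By uniqueness, $Y=Y_\infty(1,0)Z$, so $p_{1,2}=Y_\infty(Z_{11}\pm RZ_{12})$. This gives the exact formulae
$$
y_n+2n\log\beta=\log\frac{1+Z^{(1)}_{12}}{1-Z^{(1)}_{12}},\qquad a_n=2\,\frac{Z^{(1)}_{11}-Z^{(1)}_{12}Z^{(2)}_{12}}{1-(Z^{(1)}_{12})^2}. \tag{4.6}
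$$
Combined with (4.5), they prove Theorem 1 with errors $O(t^{-3/4})$.

To improve the error for small $x$, fix $t$, $c$ and the parity of $n$. Then $J_Y$ depends on $n$ only through $\vartheta$ and $\theta$. Replace $n$ there by $x\sqrt t$, with $x$ in a fixed complex neighborhood of $[-M,M]$. The resulting jump is analytic in $x$, and all the estimates of Step 3 remain valid.

Let $\mathcal E(x)$ be the difference between either right-hand side of (4.6) and its leading term. It is analytic and $O(t^{-3/4})$, so $\mathcal E'=O(t^{-3/4})$ by Cauchy's estimate. The sites $n$ and $-n$ have the same parity, and both the solution and the leading terms are odd. Hence, at $x=n/\sqrt t$,
$$
\mathcal E(x)=\tfrac12\big(\mathcal E(x)-\mathcal E(-x)\big)=O(|x|t^{-3/4})=O(|n|t^{-5/4}).
$$
Theorem 1 is proved.

## 5. Distinguished limits and comparison with Whitham theory

We prove Theorem 3 by multiplying the same entire matrix $E$ by other lens matrices built from $v_\pm,\tilde v_\pm$.

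### 5.1 Case 1: $\kappa\to-\infty$

Now $h(s)=\log(|\omega|/|2k_+|)$ is defined for all $s>0$. It is a fixed continuous function of $s/|\kappa|$, smooth near $0$, with $h(0)=0$. Replace $d$ by
$$
\hat d=(-i\zeta)^{-i\nu}\exp\Big(-\frac i\pi\int_0^\infty\frac{s\,(h(s)+\pi\nu)}{s^2-\zeta^2}\,ds\Big)=d\,\big(1+O(\zeta^{-2})\big).
$$
Then (L2) holds on the whole real axis. We can therefore drop the disc and extend the four rays to the origin, without changing $m_1$.

The function $\hat d$ is $|\kappa|^{-i\nu}$ times a fixed function of $\zeta/|\kappa|$, and it is bounded above and below on the rays. Its boundary modulus is given by the odd extension of $h$, which is $C^{1,1}$ near $0$. Hence $\hat d=\hat d(0)(1+O(\zeta/\kappa))$ with $|\hat d(0)|=1$. Also, in $\mathbb C_+$,
$$
\frac{k_++k_-}{2k_\pm}=\pm\frac{\zeta}{2|\kappa|}+O(\zeta^2/\kappa^2).
$$
By (3.2), $J-I=O(1/\kappa)$ in $L^1\cap L^\infty$.

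The entry $J_{12}$ is supported on the line from $\infty e^{3\pi i/4}$ to $\infty e^{-\pi i/4}$. With this orientation, its leading term is $-\hat d(0)^2\zeta e^{-2i\theta}/(2|\kappa|)$ on both halves. Therefore
$$
U=\frac{\hat d(0)^2}{2\pi|\kappa|}\int\zeta e^{-2i\theta}d\zeta+O(\kappa^{-2})=-\frac{\hat d(0)^2\,x\,e^{ix^2/2-i\pi/4}}{4\sqrt{2\pi}\,|\kappa|}+O(\kappa^{-2}).
$$

### 5.2 A construction for Cases 2 and 3

In both remaining cases a gap $(\zeta_-,\kappa)$ opens. We choose
$$
\text{Case 2:}\quad \zeta_-=-\kappa,\qquad \zeta_0=0,\qquad q_0=\kappa\tanh\kappa x;
$$
$$
\text{Case 3:}\quad \zeta_-=\zeta_0=-\tfrac13(2x+\kappa),\qquad q_0=0 .
$$
Let $a=(\kappa-\zeta_-)/2$ and $b=(\kappa+\zeta_-)/2$. On the plane slit along $(-\infty,\zeta_-]\cup[\kappa,\infty)$, let $K=\sqrt{(\kappa-\zeta)(\zeta-\zeta_-)}$, positive in the gap. Put
$$
g=(\zeta+x+b)K,\qquad \mathcal N=\begin{pmatrix}\zeta-\zeta_0&\zeta-\zeta_0\\q_0-K&q_0+K\end{pmatrix},\qquad D=\det\mathcal N=2(\zeta-\zeta_0)K .
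$$
Let $\hat F_+$ be the outer function of the slit plane that is positive in the gap and satisfies
$$
|\hat F_+|^2=\frac{2|k_+|}{|D|}\ \text{ on the right slit},\qquad |\hat F_+|^2=\frac{|\omega|^2}{2|k_-D|}\ \text{ on the left slit}.
$$
Put $\hat F_-=-\omega/(D\hat F_+)$, and let $\hat G$ be the lens matrix with $\Phi_\pm=\hat F_\pm e^{\mp g}$. Then $\Delta=D$, and (L2) holds on both slits. Hence $X=E\hat G\mathcal N^{-1}$ has no jump on the slits. As in Step 2, its singularity at $\kappa$ is removable.

For large real $\zeta$ we have $|\hat F_\pm|^2|D|=|f_\pm|^2$. By Schwarz reflection, $\hat F_\pm D^{1/2}/f_\pm$ have unimodular limits at infinity in $\mathbb C_+$. There $g+i\theta$ also tends to an imaginary constant. Thus $E\hat G=m\Lambda$ up to rapidly decaying terms, where $\Lambda$ is diagonal and $\Lambda/\zeta\to\mathrm{diag}(c_1,c_2)$ with $|c_1|=|c_2|\ne0$.

Write $X=X(\infty)(I+X_1/\zeta+\cdots)$. In $\mathbb C_+$ we have $\mathcal N=\sqrt2\,\zeta G_0(I+\mathcal N_1/\zeta+\cdots)$, with $2(\mathcal N_1)_{12}=b-\zeta_0-iq_0$. Comparing the $(1,2)$ entries of $m\Lambda=X\mathcal N$ gives
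$$
|U|=|b-\zeta_0-iq_0|+O(\|X_1\|). \tag{5.1}
$$

To estimate $X_1$, use the variable $\xi=(\zeta-b)/a$. In this variable, $\mathcal N/a$ and $a^{3/4}\hat F_+$ depend on the parameters only through the bounded quantities $q_0/a$ and $\kappa/a$. The prefactors of the exponentials in the jumps are therefore uniformly bounded, apart from a neighborhood of $\zeta_-$ in Case 3.

### 5.3 Case 2: $\kappa\to+\infty$

Take as lenses the two sectors of half-angle $\pi/4$ with vertices $\pm\kappa/2$ that contain the slits. The function $\omega/D=1/(K(k_++k_-))$ is outer and even, so $\hat F_-(\zeta)=-\hat F_+(-\zeta)$. In particular, the singularity of $X$ at $-\kappa$ is removable.

At $\zeta=0$, all rows of both $\hat G$ and $\mathcal N$ are multiples of $(-e^{-\kappa x},e^{\kappa x})$. The simple zero of $D$ therefore produces no pole in $X$.

Off the slits, $(\zeta K)^2=\zeta^2(\kappa^2-\zeta^2)$ is nonpositive only on the imaginary axis. Hence $\mathrm{Re}(\zeta K)$ has the sign of $\mathrm{Re}\,\zeta$. By scaling, $\pm\mathrm{Re}\,g\ge c_0(\kappa^2+|\zeta|^2)$ on the right and left lens boundaries, for bounded $x$ and large $\kappa$. All jumps are exponentially close to $I$, and (5.1) gives the second statement of Theorem 3.

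### 5.4 Case 3: $x\to+\infty$

Here $a=(x+2\kappa)/3=b-\zeta_0$ and $g=a^2(1+\xi)^{3/2}(1-\xi)^{1/2}$. Take sectors of half-angle $\pi/4$ with vertices $\xi=0$ for the right lens and $\xi=-1$ for the left lens. For large $x$, the points $\zeta=0,\pm\kappa$ lie in the right lens, where $\hat G$ involves neither $k_-$ nor $\omega$.

On the right boundary, $|\arg g|<3\pi/8$. On the upper left boundary, $\pi<\arg g<9\pi/8$. The jumps there are thus exponentially close to $I$ away from $\xi=-1$.

There is one more jump, on $(\zeta_-,b)$, because $k_-$ is discontinuous there. Put
$$
\mu=\hat F_+^2D\,\frac{\sqrt{-\kappa-\zeta}}{-\zeta}.
$$
From $v_-/\omega=v_+/\omega+(0,1)^T$ and $1/\omega=(k_++k_-)/(2\zeta)$, this jump is lower triangular with entry $i\mu e^{-2g}$. It too is exponentially small away from $\xi=-1$. On the left boundary, (L1) gives $j_-=\mp i\mu^{-1}e^{2g}$ in $\mathbb C_\pm$.

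Near $\zeta_-$, the function $\mu$ is bounded and nonzero, with $\mu_+\mu_-=1$ on the slit. Also, $E\hat G/\sqrt D$ is bounded, while $\mathcal N/\sqrt D$ has fourth-root singularities. After the factor $\mu$ is removed by a diagonal transformation, the local jumps are those of the Airy problem. The Airy parametrix of [12] solves them exactly in a fixed disc about $\xi=-1$, and matches $\mathcal N/\sqrt D$ on its boundary with relative error $O(1/g)=O(a^{-2})$.

The small-norm argument in the variable $\xi$ gives $X_1=a\cdot O(a^{-2})$. By (5.1), $|U|=a+O(1/a)$. Theorem 3 is proved.

### 5.5 Comparison with the modulation theory

By Theorem 1, the amplitude of the velocity oscillations is $4|U|/\sqrt t$. In lattice variables, the three leading terms in Theorem 3 become
$$
\sqrt{\frac2\pi}\,\frac{|n|}{(1-c)\,t^{3/2}},\qquad 2(c-1)\Big|\tanh\frac{(c-1)n}2\Big|,\qquad \frac43\Big(\frac nt+c-1\Big).
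$$

The first is decaying radiation with a node at the wall. The second is the binary oscillation of [2], of amplitude $2(c-1)$, with a black soliton at the wall.

The third vanishes on the trailing edge $n/t=1-c$ of [4, 5]. At $c=1$, the formulae of [5] for small elliptic parameter $\mathsf m$ give characteristic speed $s_3\sim3\mathsf m/4$ and amplitude $\sim\mathsf m$. The Whitham envelope is thus $4|n|/(3t)$, in agreement with our result. In these comparisons, the limits of Theorem 3 are taken after $t\to\infty$.

## 6. Conclusions and future challenges

We have characterized the Toda shock problem in the regime that separates the two cases of [5]. A single NLS profile governs the onset of binary oscillations, and a localized odd perturbation of the data changes only the constant $\varphi$. At the critical speed the profile is a Painlevé IV transcendent, and the decay law of every particle is explicit.

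Several questions remain. We have not treated the range $\sqrt t\ll|n|\ll t$, where a uniform formula would join Theorem 1 to the elliptic region. The symmetry of the data was essential in (2.6), and for perturbations that break it we expect logarithmic corrections to the amplitude. It would also be interesting to know whether the same profile governs the critical speed of non-integrable chains, such as granular crystals.
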